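\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Bach}{\mathcal{B}^{ach}}

\newtheoremstyle{it}{\bigskipamount}{\medskipamount}{\itshape}{}{\bfseries}{.}{ }{(#2) #1}
\newtheoremstyle{up}{\bigskipamount}{\medskipamount}{\upshape}{}{\bfseries}{.}{ }{(#2) #1}
\theoremstyle{it}
\newtheorem{The}{Theorem}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{up}
\newtheorem{Def}[The]{Definition}

\begin{document}

\begin{center}
{\Large Achronal localization from a conserved current\\[1mm] by one integration by parts}
\end{center}
\begin{center}
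Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Castrigiano, De Rosa and Moretti proved that the flux of a suitable covariant conserved current through the achronal sets of Minkowski spacetime defines a covariant achronal localization. Here their theorem is derived from one integration by parts below a Lipschitz graph. Covariance then follows by an affine substitution and normalization by a cut-off estimate. The proof needs neither the flow of the current nor a divergence theorem for irregular domains.

The argument also gives more. The current need not be bounded, and the assumed pointwise decay is replaced by a condition which is necessary and sufficient. As a result every causal kernel of the massive scalar boson, differentiable or not, yields a covariant representation of the causal logic.
\end{abstract}

\section{Introduction}

\textbf{Achronal localization.} An achronal localization (AL) attaches an operator $T(\Delta)$ to each achronal Borel set $\Delta\subset\R^4$ in such a way that every maximal achronal set carries a normalized positive operator valued measure. The notion is due to Castrigiano \cite{C24}, who showed that AL obey Einstein causality and are equivalent to the representations of the causal logic of Ceg{\l}a and Jadczyk \cite{CJ77}.

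\textbf{Localization from a current.} A natural candidate for $\langle\phi,T(\Delta)\phi\rangle$ is the flux through $\Delta$ of a conserved probability current. Compactly supported currents were considered in \cite{CJ79}, and De Rosa and Moretti \cite{DM24} carried out the construction on smooth spacelike Cauchy surfaces. The general result is the main theorem of Castrigiano, De Rosa and Moretti \cite[(19)]{CDM25}: a bounded covariant conserved $C^1$ current, whose density is nonnegative, normalized and quadratic in the state and decays polynomially outside the light cone, determines a covariant AL. They apply it to the massive scalar boson and, in \cite{CDM26}, to the Dirac system.

\textbf{The existing proof.} The difficulty is to show that all maximal achronal sets $\Lambda$ receive the same flux, although they are merely Lipschitz and need not be Cauchy surfaces. In \cite{CDM25} the current is perturbed to a timelike field, and its integral curves are followed from $\{x_0=0\}$ to $\Lambda$ by means of a Lipschitz implicit function theorem. The resulting tubes have irregular boundaries, for which a new divergence theorem is proved using Hausdorff measure and Minkowski content. This settles Cauchy surfaces, and general $\Lambda$ are approximated by these. Covariance takes a separate computation of Jacobians under boosts. We know of no other proof.

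\textbf{The present proof.} Instead of cutting off the domain, we cut off the current by a test function $f$. The only boundary left is then the graph $\Lambda$, and the fundamental theorem of calculus gives
\[
\int f\dd\mu_\Lambda=\int_{\text{past of }\Lambda}\ \sum_{i=0}^3 j_i\,\partial_if\dd^4x
\]
for the flux measure $\mu_\Lambda$ of the current $\fj$, see (\ref{GAUSS}). The right side contains no derivative of the graph and is visibly Poincar\'e invariant. This is covariance (\ref{COV}). If $\Lambda$ contains the origin, its past differs from that of $\{x_0=0\}$ only where $|x_0|\le|x|$, and there the current is small. Letting $f$ increase to $1$ gives normalization (\ref{NORM}). The main theorem (\ref{MAIN}) follows from these three statements and the Riesz representation theorem. Its proof is complete at the end of sec.\,\ref{SAL} and uses no result of \cite{CDM25} or \cite{DM24}.

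\textbf{Further results.} The proof needs only that the probability outside the light cone tends to zero at large times, and this condition is also necessary (\ref{NEC}). The same formula gives a short proof of the flux theorem for Cauchy surfaces \cite[(10)]{CDM25}, now for unbounded currents as well (\ref{CAUCHY}). For the massive scalar boson the $C^4$ hypothesis of \cite[(24),\,(28)]{CDM25} is removed (\ref{BOSON}),\,(\ref{RCL}).

\textbf{Origin of the tools.} The formula (\ref{GAUSS}) is the classical local case of Gauss's theorem, cf.\ \cite[ch.\,9]{M12}. Describing a flux by its action on test functions is customary in the theory of divergence-measure fields \cite{CTZ09}, and the cut-off in (\ref{NORM}) is the one known from Stokes' theorem on noncompact manifolds \cite{G54},\,\cite{K81}. The algebraic steps (i) and (iii) in the proof of (\ref{MAIN}) follow \cite{CDM25} and \cite{DM24} in substance. The asymptotic velocity used in (\ref{VEL}) is familiar from scattering theory; for the Newton--Wigner localization compare \cite{R81}.

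\section{Notations and basic facts}\label{SN}

\textbf{Spacetime.} We keep the notation of \cite{CDM25}. Points of $\R^4$ are written $\fx=(x_0,x)$, and $\varpi(\fx):=x$. The Minkowski product is $\fx\cdot\mathfrak{y}=x_0y_0-xy$, where $xy$ is the scalar product of $\R^3$. Put $\Sigma_t:=\{x_0=t\}$. An element $g=(\mathfrak{a},A)$ of $\tilde{\mathcal P}=ISL(2,\C)$ acts by $g\cdot\fx=\mathfrak{a}+A\cdot\fx$, with $A$ acting as a proper orthochronous Lorentz transformation. This action preserves Lebesgue measure.

\textbf{Achronal sets.} A set $\Delta\subset\R^4$ is \textbf{achronal} if $|x_0-y_0|\le|x-y|$ for all $\fx,\mathfrak{y}\in\Delta$, that is, if it is the graph of a $1$-Lipschitz function $\tau$ on $\varpi(\Delta)$. For $\Delta\neq\emptyset$ the formula $x\mapsto\inf_y(\tau(y)+|x-y|)$ extends $\tau$ to a $1$-Lipschitz function on $\R^3$. So each achronal set lies in a maximal one, and the maximal ones are the graphs of the $1$-Lipschitz functions on $\R^3$. The family of achronal Borel sets is denoted by $\Bach$.

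The \textbf{past} of a maximal achronal set $\Lambda=\operatorname{graph}\tau$ is
\[
\Lambda^-:=\{\fx:x_0<\tau(x)\}=\{\mathfrak{y}-\mathfrak{z}:\mathfrak{y}\in\Lambda,\ z_0>|z|\}.
\]
Here $\subset$ holds with $z=0$, and $\supset$ holds as $\tau(y)-z_0<\tau(y)-|z|\le\tau(y-z)$. The second description shows
\begin{equation}\label{PAST}
(g\cdot\Lambda)^-=g\cdot\Lambda^-\qquad(g\in\tilde{\mathcal P}).
\end{equation}

\textbf{Lipschitz functions.} By Rademacher's theorem a Lipschitz function $u$ on $\R^3$ is differentiable a.e. Two facts follow by applying Fubini's theorem to the lines parallel to the $i$-th axis.
\begin{itemize}
\item[(L1)] If $u$ has compact support, then $\int\partial_iu\dd^3x=0$. Indeed, $u$ is absolutely continuous on each line.
\item[(L2)] $\partial_iu=0$ a.e.\ on $\{u=0\}$. Indeed, a zero of $u$ with $\partial_iu\ne0$ is isolated among the zeros on its line, so each line contains only countably many.
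\end{itemize}

\section{Integration by parts below an achronal set}

\begin{Def}\label{FLUX}
A $C^1$ vector field $\fj=(j_0,j)$ on $\R^4$ is \textbf{conserved} if $\operatorname{div}\fj:=\sum_{i=0}^3\partial_ij_i=0$. It is \textbf{admissible} if in addition $j_0\ge|j|$. The \textbf{flux} of an admissible $\fj$ through $\Delta\in\Bach$ is
\[
\mu^{\fj}(\Delta):=\int_{\varpi(\Delta)}\fj(\tau(x),x)\cdot(1,\nabla\tau(x))\dd^3x\ \in[0,\infty],
\]
where $\tau$ is a $1$-Lipschitz function on $\R^3$ whose graph contains $\Delta$.
\end{Def}

The set $\varpi(\Delta)$ is Borel, being the preimage of $\Delta$ under $x\mapsto(\tau(x),x)$. The integrand is nonnegative since $|\nabla\tau|\le1$. By (L2), applied to the difference of two choices of $\tau$, the integral does not depend on the choice. For maximal achronal $\Lambda$,
\[
\mu^{\fj}_\Lambda(B):=\mu^{\fj}(B\cap\Lambda)
\]
is a Borel measure on $\R^4$ which is finite on compact sets. We omit the superscript when $\fj$ is fixed, and we write $\partial_{\fj}f:=\sum_{i=0}^3j_i\,\partial_if$.

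\begin{Lem}\label{GAUSS}
For admissible $\fj$, maximal achronal $\Lambda$ and $f\in C^1_c(\R^4)$,
\[
\int f\dd\mu_\Lambda=\int_{\Lambda^-}\partial_{\fj}f\dd^4x.
\]
\end{Lem}

\begin{proof}
Let $\Lambda=\operatorname{graph}\tau$ and $\mathfrak{v}:=f\,\fj$, so that $\operatorname{div}\mathfrak{v}=\partial_{\fj}f$. The field $\mathfrak{u}(s,x):=\mathfrak{v}(s+\tau(x),x)$ is Lipschitz and has compact support. For all $s$ and all $x$ at which $\tau$ is differentiable, the chain rule gives
\[
(\operatorname{div}\mathfrak{v})(s+\tau(x),x)=\partial_s\big[\mathfrak{u}(s,x)\cdot(1,\nabla\tau(x))\big]+\sum_{i=1}^3\partial_iu_i(s,x),
\]
because the terms $\mp(\partial_0v)\nabla\tau$ on the right cancel. Integrate over $s<0$ and $x\in\R^3$. The left side yields $\int_{\Lambda^-}\partial_{\fj}f\dd^4x$. The first term on the right yields $\int\mathfrak{u}(0,x)\cdot(1,\nabla\tau(x))\dd^3x=\int f\dd\mu_\Lambda$. The sum yields zero by (L1).
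\end{proof}

\section{Covariance and normalization of the flux}

If $\fj$ is admissible and $g=(\mathfrak{a},A)\in\tilde{\mathcal P}$, then $g\fj(\fx):=A\cdot\fj(g^{-1}\cdot\fx)$ is admissible too.

\begin{Lem}\label{COV}
$\mu^{g\fj}(g\cdot\Delta)=\mu^{\fj}(\Delta)$ for every $\Delta\in\Bach$.
\end{Lem}

\begin{proof}
Let $\Lambda\supset\Delta$ be maximal achronal and $f\in C_c^1(\R^4)$. By the chain rule $(\partial_{g\fj}f)\circ g=\partial_{\fj}(f\circ g)$. Hence (\ref{GAUSS}) and (\ref{PAST}) give
\[
\int f\dd\mu^{g\fj}_{g\cdot\Lambda}=\int_{g\cdot\Lambda^-}\partial_{g\fj}f\dd^4x=\int_{\Lambda^-}\partial_{\fj}(f\circ g)\dd^4x=\int f\circ g\dd\mu^{\fj}_\Lambda.
\]
A locally finite Borel measure on $\R^4$ is determined by its integrals of $C^1_c$ functions. So $\mu^{g\fj}_{g\cdot\Lambda}$ is the image of $\mu^{\fj}_\Lambda$ under $g$.
\end{proof}

\begin{Lem}\label{NORM}
Let $\fj$ be admissible. Suppose that
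\[
\eta(t):=\int_{|x|\ge|t|}j_0(t,x)\dd^3x
\]
is bounded and tends to $0$ for $|t|\to\infty$. Then $\mu(\Lambda)=\mu(\Sigma_0)$ for every maximal achronal $\Lambda$ with $0\in\Lambda$.
\end{Lem}

\begin{proof}
The functions $f_R(\fx):=\max\{0,\,1-(x_0^2+|x|^2)/R^2\}^2$ belong to $C_c^1(\R^4)$, vanish for $|x_0|\ge R$, and increase to $1$ for $R\to\infty$. As $|j_i|\le j_0$, one has $|\partial_{\fj}f_R|\le Cj_0/R$ with an absolute constant $C$.

Since $0\in\Lambda=\operatorname{graph}\tau$, one has $|\tau(x)|\le|x|$. So $\Lambda^-$ and $\Sigma_0^-$ differ only within $\{|x_0|\le|x|\}$. Subtracting the formulas (\ref{GAUSS}) for $\Lambda$ and $\Sigma_0$ gives
\[
\Big|\int f_R\dd\mu_\Lambda-\int f_R\dd\mu_{\Sigma_0}\Big|\le\frac{C}{R}\int_{-R}^{R}\eta(t)\dd t\ \longrightarrow\ 0\qquad(R\to\infty).
\]
The claim follows by monotone convergence.
\end{proof}

\section{Construction of the covariant achronal localization}\label{SAL}

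Let $W$ be a unitary representation of $\tilde{\mathcal P}$ on a complex Hilbert space $\mathcal H$, and let $\mathcal D$ be a dense $W$-invariant subspace. The following notions are those of \cite{CDM25}, except that currents are not required to be bounded.

\begin{Def}\label{AL}
An \textbf{achronal localization} (AL) is a map $T$ from $\Bach$ to the nonnegative bounded operators on $\mathcal H$ such that $T(\emptyset)=0$ and $\sum_nT(\Delta_n)=I$ strongly whenever the sets $\Delta_n\in\Bach$ form a countable partition of a maximal achronal set. It is \textbf{covariant} if $T(g\cdot\Delta)=W(g)T(\Delta)W(g)^{-1}$ for all $g$ and $\Delta$.
\end{Def}

\begin{Def}\label{CUR}
A \textbf{covariant conserved current} is a map $\fJ=(J_0,J):\mathcal D\times\R^4\to\R^4$ such that each $\fJ(\phi,\cdot)$ is a conserved $C^1$ vector field and
\[
\fJ(W(g)\phi,\fx)=A\cdot\fJ(\phi,g^{-1}\cdot\fx)\qquad\text{for }g=(\mathfrak{a},A)\in\tilde{\mathcal P}.
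\]
A function $q:\mathcal D\to\R$ is \textbf{quadratic} if $q(\phi)=s(\phi,\phi)$ for a Hermitian sesquilinear form $s$ on $\mathcal D$.
\end{Def}

We come to the main theorem. For bounded currents satisfying (a) and (b$_0$) it is \cite[(19)]{CDM25}.

\begin{The}\label{MAIN}
Let $\fJ$ be a covariant conserved current. Assume for all $\phi\in\mathcal D$ and $x\in\R^3$ that
\begin{itemize}
\item[\emph{(a)}] $J_0(\phi;0,x)\ge0$, $\ \int J_0(\phi;0,y)\dd^3y=\|\phi\|^2$, and $J_0(\cdot\,;0,x)$ is quadratic;
\item[\emph{(b)}] $\eta_\phi(t):=\int_{|y|\ge|t|}J_0(\phi;t,y)\dd^3y\to0$ for $|t|\to\infty$.
\end{itemize}
Then there is exactly one AL $T$ such that
\begin{equation}\label{FORM}
\langle\phi,T(\Delta)\phi\rangle=\int_{\varpi(\Delta)}\big(J_0(\phi;\tau(x),x)-J(\phi;\tau(x),x)\nabla\tau(x)\big)\dd^3x
\end{equation}
for $\phi\in\mathcal D$ and $\Delta\in\Bach$, with $\tau$ as in \emph{(\ref{FLUX})}. This AL is covariant. Given \emph{(a)}, condition \emph{(b)} holds in particular if
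\begin{itemize}
\item[\emph{(b$_0$)}] $J_0(\phi,\fx)\le C(1+|x|)^{-N}$ for $|x|\ge|x_0|$, with $N>3$ and $C<\infty$ depending on $\phi$.
\end{itemize}
\end{The}

\begin{proof}
(i) \emph{The flux is defined and covariant.} Every future-directed timelike unit vector has the form $\mathfrak{n}=A\cdot(1,0,0,0)$. For $g=(\fx,A)$ the covariance of $\fJ$ gives
\[
\fJ(\phi,\fx)\cdot\mathfrak{n}=J_0\big(W(g)^{-1}\phi;0,0\big).
\]
By (a) this is nonnegative and quadratic in $\phi$. Nonnegativity for all $\mathfrak{n}$ means $J_0\ge|J|$, so $\fJ(\phi,\cdot)$ is admissible. As the vectors $\mathfrak{n}$ span $\R^4$, the function $\fJ(\cdot\,,\fx)\cdot\mathfrak{z}$ is quadratic for all $\fx,\mathfrak{z}\in\R^4$. Let $\mu^\phi$ denote the flux of $\fJ(\phi,\cdot)$, which is the right side of (\ref{FORM}). By (\ref{COV}),
\begin{equation}\label{COVPHI}
\mu^{W(g)\phi}(g\cdot\Delta)=\mu^\phi(\Delta).
\end{equation}

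(ii) \emph{Normalization.} By (a) and (\ref{COVPHI}), $\mu^\phi(\Sigma_t)=\|\phi\|^2$ for all $t$. Thus $0\le\eta_\phi\le\|\phi\|^2$, and (b) allows us to apply (\ref{NORM}) for every $\phi\in\mathcal D$. Given a maximal achronal $\Lambda$, choose a translation $g$ with $0\in g\cdot\Lambda$. Then
\[
\mu^\phi(\Lambda)=\mu^{W(g)\phi}(g\cdot\Lambda)=\mu^{W(g)\phi}(\Sigma_0)=\|\phi\|^2.
\]

(iii) \emph{The operators.} Let $\Delta\in\Bach$. By (i) the integrand of (\ref{FORM}) is quadratic in $\phi$, and by (ii) $0\le\mu^\phi(\Delta)\le\|\phi\|^2$. Polarizing under the integral shows that $\phi\mapsto\mu^\phi(\Delta)$ is quadratic. By the Cauchy--Schwarz inequality its sesquilinear form is bounded by $1$. Since $\mathcal D$ is dense, the Riesz theorem provides a unique bounded operator $T(\Delta)$ satisfying (\ref{FORM}), and $0\le T(\Delta)\le I$. Clearly $T(\emptyset)=0$, and (\ref{COVPHI}) is the covariance of $T$.

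Let $(\Delta_n)$ be a partition of a maximal achronal set $\Lambda$ and put $R_k:=I-\sum_{n\le k}T(\Delta_n)$. For $\phi\in\mathcal D$, (ii) gives $\langle\phi,R_k\phi\rangle=\sum_{n>k}\mu^\phi_\Lambda(\Delta_n)$, which lies in $[0,\|\phi\|^2]$ and tends to $0$. Hence $0\le R_k\le I$ and $\|R_k\phi\|^2\le\langle\phi,R_k\phi\rangle\to0$ on $\mathcal D$. By density $R_k\to0$ strongly. So $T$ is an AL.

Finally, (b$_0$) gives $0\le\eta_\phi(t)\le C\int_{|y|\ge|t|}(1+|y|)^{-N}\dd^3y\to0$.
\end{proof}

\section{Light cones and Cauchy surfaces}

The two results of this section are complements to (\ref{MAIN}). The first shows that its hypothesis (b) cannot be weakened.

\begin{Pro}\label{NEC}
Let a covariant conserved current satisfy \emph{(\ref{MAIN})(a)}. If there is an AL satisfying \emph{(\ref{FORM})}, then \emph{(\ref{MAIN})(b)} holds.
\end{Pro}

\begin{proof}
Step (i) above uses only (a), so $\mu^\phi$ is defined. By assumption every maximal achronal set has flux $\|\phi\|^2$. For $t>0$ the hyperplane $\Sigma_t$ and the graph of $x\mapsto\max\{t,|x|\}$ share the disc $\{x_0=t,\ |x|<t\}$. Their remaining parts therefore have equal flux:
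\[
\eta_\phi(t)=\mu^\phi\big(\{\fx:x_0=|x|\ge t\}\big).
\]
For $t\to\infty$ these sets decrease to $\emptyset$ within the cone $\{x_0=|x|\}$, whose flux is finite. Hence $\eta_\phi(t)\to0$. For $t\to-\infty$ use $x\mapsto-\max\{|t|,|x|\}$.
\end{proof}

Of a \textbf{Cauchy surface} we use only that it is maximal achronal and meets every lightlike line \cite[ch.\,14]{O83}. The next theorem contains \cite[(10)]{CDM25}, which is the case of bounded $\fj$, since $\Sigma_0$ is a Cauchy surface.

\begin{The}\label{CAUCHY}
Let $\fj$ be admissible, $\Lambda$ maximal achronal and $\Sigma$ a Cauchy surface. Then $\mu(\Lambda)\le\mu(\Sigma)$. In particular all Cauchy surfaces have the same, possibly infinite, flux.
\end{The}

\begin{proof}
Let $\Lambda=\operatorname{graph}\tau$ and $\Sigma=\operatorname{graph}\sigma$. For a unit vector $e\in\R^3$ the two functions $r\mapsto r\mp\sigma(re)$ on $\R$ are nondecreasing. They take every value $c$, because $\Sigma$ meets the lightlike lines $\{(\pm(r-c),re):r\in\R\}$. So $r-|\sigma(re)|$ increases to $\infty$ for $r\to\infty$, and by Dini's theorem it does so uniformly in $e$. Thus $|x|-|\sigma(x)|\to\infty$ for $|x|\to\infty$.

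Fix $r>0$, put $c:=|\tau(0)|+2r$, and define the $1$-Lipschitz functions
\begin{gather*}
\alpha(x):=\min\{\sigma(x),|x|-c\},\qquad\beta(x):=\max\{\sigma(x),c-|x|\},\\
\tau':=\max\{\alpha,\min\{\tau,\beta\}\}.
\end{gather*}
For $|x|\le r$ one has $|\tau(x)|\le c-|x|$, whence $\alpha\le\tau\le\beta$ and $\tau'=\tau$ there. For large $|x|$ one has $\alpha=\sigma=\beta$, whence $\tau'=\sigma$. So $\Lambda':=\operatorname{graph}\tau'$ contains $\Delta_r:=\{\fx\in\Lambda:|x|\le r\}$, and its past differs from $\Sigma^-$ by a bounded set. Choose $f\in C_c^1(\R^4)$ with $0\le f\le1$ and $f=1$ on an open ball containing this set and $\Delta_r$. By (\ref{GAUSS}),
\[
\mu(\Delta_r)\le\int f\dd\mu_{\Lambda'}=\int f\dd\mu_\Sigma\le\mu(\Sigma).
\]
Now let $r\to\infty$.
\end{proof}

\section{The massive scalar boson and the causal logic}

Let $m>0$, $\epsilon(p):=\sqrt{m^2+|p|^2}$ and $\mathfrak{p}:=(\epsilon(p),p)$. The massive scalar boson is the representation on $L^2(\R^3)$ given by
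\[
(W(\mathfrak{a},A)\phi)(p)=\sqrt{\epsilon(p')/\epsilon(p)}\;\ee^{\ii\,\mathfrak{a}\cdot\mathfrak{p}}\,\phi(p'),\qquad\mathfrak{p}'=A^{-1}\cdot\mathfrak{p}.
\]
Take $\mathcal D:=C_c(\R^3)$. A \textbf{causal kernel} \cite{GGP67},\,\cite{C23} is a function
\[
\mathfrak{K}(k,p)=\frac{\mathfrak{k}+\mathfrak{p}}{2\sqrt{\epsilon(k)\epsilon(p)}}\;\gamma(\mathfrak{k}\cdot\mathfrak{p}),
\]
where $\gamma:[m^2,\infty[\,\to\R$ is continuous, $\gamma(m^2)=1$, and the component $K_0$ is a positive definite kernel. Its current is
\begin{equation}\label{KCUR}
\fJ(\phi,\fx)=(2\pi)^{-3}\iint\mathfrak{K}(k,p)\,\ee^{\ii(\mathfrak{k}-\mathfrak{p})\cdot\fx}\,\overline{\phi(k)}\,\phi(p)\dd^3k\dd^3p.
\end{equation}
It is smooth in $\fx$. It is real and quadratic in $\phi$ because $\mathfrak{K}$ is real and symmetric. It is conserved because $(\mathfrak{k}-\mathfrak{p})\cdot(\mathfrak{k}+\mathfrak{p})=0$, and covariant because $\dd^3p/\epsilon(p)$ is Lorentz invariant. Positive definiteness gives $J_0\ge0$.

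In \cite[(23)]{CDM25} the decay (b$_0$) is obtained by non-stationary phase, assuming $\gamma\in C^4$. The weaker condition (b) only reflects that the particle is slower than light, and it requires no derivative of $\gamma$.

\begin{Lem}\label{VEL}
The current \emph{(\ref{KCUR})} satisfies \emph{(\ref{MAIN})(a),(b)}.
\end{Lem}

\begin{proof}
Let $\|\phi\|=1$. Substituting $k=p+q$ gives $J_0(\phi;t,x)=(2\pi)^{-3}\int\ee^{-\ii qx}h_t(q)\dd^3q$ with
\[
h_t(q):=\int K_0(p+q,p)\,\ee^{\ii t(\epsilon(p+q)-\epsilon(p))}\,\overline{\phi(p+q)}\,\phi(p)\dd^3p.
\]
Here $h_t\in C_c(\R^3)$, and $h_t(0)=1$ as $K_0(p,p)=1$. If a continuous integrable function has a nonnegative Fourier transform, then this transform is integrable and the inversion formula holds \cite[ch.\,I, Corollary 1.26]{SW71}. Hence $J_0(\phi;t,\cdot)$ is a probability density with characteristic function $h_t$. This completes (a).

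Under this density, $x/t$ has the characteristic function $q\mapsto h_t(q/t)$. By dominated convergence
\[
h_t(q/t)\to\int\ee^{\ii qp/\epsilon(p)}\,|\phi(p)|^2\dd^3p\qquad(|t|\to\infty).
\]
By L\'evy's continuity theorem \cite[sec.\,29]{B95} the law of $x/t$ converges weakly to the law of the velocity $p/\epsilon(p)$ under $|\phi(p)|^2\dd^3p$. The limit gives no mass to the closed set $\{v\in\R^3:|v|\ge1\}$. So the probability $\eta_\phi(t)$ of $|x/t|\ge1$ tends to $0$.
\end{proof}

Together with (\ref{MAIN}) this proves

\begin{The}\label{BOSON}
For every causal kernel there is exactly one AL of the massive scalar boson satisfying \emph{(\ref{FORM})} with the current \emph{(\ref{KCUR})}. It is covariant.
\end{The}

Write $\fx\perp\mathfrak{y}$ if $\fx\ne\mathfrak{y}$ and $|x_0-y_0|\le|x-y|$. The \textbf{causal logic} is the lattice of Borel sets $M\subset\R^4$ with $M=M^{\perp\perp}$. A \textbf{representation} $F$ of it assigns a nonnegative bounded operator to each such $M$, with $F(\emptyset)=0$ and $\sum_nF(M_n)=I$ for every orthogonal sequence whose supremum is $\R^4$. Covariance is defined as in (\ref{AL}). Castrigiano \cite{C24} proved that for each AL $T$ there is a unique representation $F$ with $F(\Delta^{\perp\perp})=T(\Delta)$ for $\Delta\in\Bach$, and that $F$ is covariant if $T$ is. Hence

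\begin{Cor}\label{RCL}
For every causal kernel there is exactly one representation $F$ of the causal logic such that $\langle\phi,F(\Delta^{\perp\perp})\phi\rangle$ is the flux of the current \emph{(\ref{KCUR})} through $\Delta$, for all $\phi\in\mathcal D$ and $\Delta\in\Bach$. It is covariant.
\end{Cor}

\section{Final comments}

The divergence theorem for almost Lipschitz boundaries \cite[(5)]{CDM25} is of independent interest, and we have not reproved it. The above shows that achronal localization does not depend on it.

By (\ref{MAIN}) and (\ref{NEC}), a covariant conserved current satisfying (a) is normalized on all maximal achronal sets exactly if no probability remains outside the light cone as $t\to\pm\infty$. Whether a given current defines an AL can therefore be decided from its density on the hyperplanes $\Sigma_t$ alone.

\end{document}
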